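\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem*{criterion}{\bf Criterion}

\title{Affine simplices characterise Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complex manifold $X$ is Oka if and only if the simplicial set $eX$ of its affine simplices is a Kan complex with countably many components. This gives the converse of L\'arusson's theorem that Oka manifolds are homotopically elliptic. It is enough to fill the horns of dimension $\dim X$, and smaller horns are not enough. A compact manifold is Oka as soon as $eX$ carries its fundamental class, but there is a non-Oka surface, diffeomorphic to $\R^4$, for which $eX$ is contractible. A holomorphic map between Oka manifolds is an Oka map if and only if it induces a Kan fibration.
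\end{abstract}

\maketitle

\section{Introduction}

\noindent
Taking up remarks of Gromov (\cite{Gromov}, Sec.\ 3.5.G and 3.5.G'), L\'arusson \cite{Larusson2} assembled the holomorphic maps $\C^m\to X$, $m\geq 0$, into a simplicial subset $eX$ of the singular set $sX$ of a complex manifold $X$. He proved that if $X$ is Oka, then $X$ is {\it homotopically elliptic}: $eX$ is fibrant and $eX\hookrightarrow sX$ is a weak equivalence. In Sec.\ 2 we prove the converse, under weaker hypotheses and with the optimal bound on the dimension of the horns. In Sec.\ 3 we decide whether the weak equivalence alone implies the Oka property. It does for compact manifolds, but there are noncompact counterexamples in every dimension at least $2$. In Sec.\ 4 we extend the characterisation to holomorphic maps. First we describe the earlier work that we need.

Manifolds are second countable and of pure dimension, but need not be connected. An {\it entire map} is a holomorphic map $\C^m\to X$. It is an {\it entire curve} if $m=1$, and {\it nondegenerate} if its rank equals $\dim X$ somewhere. The manifold $X$ is {\it Oka} if a continuous map from a Stein manifold to $X$ that is holomorphic on a closed subvariety $T$ can always be deformed, relative to $T$, to a holomorphic map. Equivalently, every holomorphic map to $X$ from a contractible closed subvariety of $\C^m$, $m\geq 1$, extends to an entire map \cite{Larusson1}. If $X$ is Oka and $S$ is Stein, then every holomorphic map $\varphi:S\to X$ has a {\it dominating spray}, that is, a holomorphic map $\Phi:S\times\C^N\to X$ with $\Phi(\cdot,0)=\varphi$ such that each $\Phi(z,\cdot)$ is a submersion at $0$ (\cite{Forstneric}, Cor.\ 8.8.7). In particular, $X$ admits nondegenerate entire maps.

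Kusakabe characterised Oka manifolds by entire curves in spaces of maps from bounded convex domains \cite{Kusakabe1} and by dominating sprays over maps from such domains \cite{Kusakabe2}. Recently An, Du, Guo, Wang, and Xie \cite{ADGWX}, building on \cite{OpenAI}, found a local characterisation. They deduced that strongly dominable manifolds and holomorphic images of $\C^m$ are Oka. Let us say that an $n$-dimensional manifold $X$ is {\it spanned} at $x$ if there are a neighbourhood $U$ of $x$ and holomorphic maps $h_1,\dots,h_n:U\times\C\to X$ such that $h_j(y,0)=y$ for $y\in U$ and the vectors $\partial_t h_j(x,0)$ form a basis of $T_xX$. Theorems \ref{main} and \ref{compact} rely on their result in the following form.

\begin{criterion}[\cite{ADGWX}, Lemma 2.1 and Th.\ 1.8]
A complex manifold of dimension $n\geq 1$ is Oka if it is spanned at every point outside a set of zero $(2n-1)$-dimensional Hausdorff measure.
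\end{criterion}

Our hypotheses supply only individual entire maps, whose ranks are not given. The main task in Sec.\ 2 is to produce from them the families that the Criterion requires. The counterexample in Sec.\ 3 is independent of the Criterion.

\section{Homotopically elliptic manifolds are Oka}

\noindent
We use the notation of \cite{Larusson2}, and \cite{Goerss-Jardine} as our reference for simplicial sets. Let $A_m\cong\C^m$ be the hyperplane $t_0+\dots+t_m=1$ in $\C^{m+1}$. It contains the standard real simplex $T_m$. The $m$-simplices of the {\it affine singular set} $eX$ are the holomorphic maps $A_m\to X$, with faces and degeneracies given by the usual affine formulas. Restriction to $T_m$ embeds $eX$ in $sX$.

For $m\geq 1$, let $Z_m=\{z\in\C^m:z_1\cdots z_m=0\}$. A map $Z_m\to X$ is holomorphic if and only if it is holomorphic on each coordinate hyperplane, so such a map is the same thing as an $m$-dimensional horn in $eX$. We say that $X$ {\it fills $m$-horns} if every holomorphic map $Z_m\to X$ extends holomorphically to $\C^m$. This is automatic for $m=1$, and it holds for all $m$ precisely when $eX$ is fibrant.

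Two points of $X$ lie in the same component of $eX$ when they are joined by a finite chain of entire curves. We call the resulting equivalence classes the {\it $\C$-components} of $X$. They form the set $\pi_0(eX)$.

The first lemma is a pointwise version of the result of \cite{ADGWX} on images of $\C^m$. The idea of passing from the boundary of a disc to its centre is used there and in \cite{OpenAI}. We give a proof, since we need to allow a different entire map at each point.

\begin{lemma}
\label{image}
A complex manifold $X$ is spanned at every point in the image of a nondegenerate entire map $F:\C^N\to X$.
\end{lemma}

\begin{proof}
Let $n=\dim X$. It suffices to treat $p=F(0)$. Identify a neighbourhood $W$ of $p$ with a ball in $\C^n$. A generic line through $0$ meets the critical set of $F$ in a discrete set. Hence there is $\xi\in\C^N$ such that $F(z\xi)\in W$ for $|z|\leq 1$ and the $n\times N$ matrix $A(z)=dF(z\xi)$ has rank $n$ for all $z$ in the unit circle $\T$. Approximating a smooth right inverse of $A$, we find a matrix $B$ of Laurent polynomials such that $AB$ is as close to the identity in $C^1(\T)$ as we wish.

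Let $H$ be the Sobolev space $H^1(\T,\C^n)$, whose elements have absolutely convergent Fourier series. Let $P$ be the orthogonal projection onto the subspace $H'$ of functions whose Fourier coefficients of index at least $2$ vanish. The formula
$$\Theta(\eta)=P\big(F(z\xi+B\eta)\big)$$
defines a holomorphic map from a neighbourhood of $0$ in $H'$ to $H'$. We have $\Theta(0)=p+v_0z$, where $v_0=dF(0)\xi$. The derivative of $\Theta$ at $0$ is $\eta\mapsto P(AB\eta)$, which is close to the identity and thus invertible. By the inverse function theorem,
$$g_{x,v}=z\xi+B\,\Theta^{-1}(x+vz)$$
is defined and depends holomorphically on $(x,v)$ in a neighbourhood $U\times V$ of $(p,v_0)$, and $F\circ g_{x,v}$ maps $\T$ into $W$.

The Fourier series of $g_{x,v}$ has only finitely many terms of positive index. Hence $g_{x,v}$, and with it $F\circ g_{x,v}$, extends continuously to $\{z\in\C:|z|\geq 1\}$, holomorphically in the interior. On the other hand, the Fourier series of $F\circ g_{x,v}$ has the form $x+vz+\sum_{k\geq 2}c_kz^k$. Hence $F\circ g_{x,v}$ also extends holomorphically into the unit disc, with values in the ball $W$. By Morera's theorem, the two extensions form an entire curve $\gamma_{x,v}$ in $X$ with $\gamma_{x,v}(0)=x$ and $\gamma_{x,v}'(0)=v$. For fixed $t$, the point $\gamma_{x,v}(t)$ is holomorphic in $(x,v)$, so by Hartogs' theorem it is holomorphic in $(x,v,t)$. Choose a basis $v_1,\dots,v_n$ of $\C^n$ in $V$ and set $h_j(x,t)=\gamma_{x,v_j}(t)$.
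\end{proof}

\begin{lemma}
\label{join}
Suppose that $X$ fills $n$-horns. Let $F:\C^k\to X$ and $G:\C^l\to X$ be holomorphic, with $F(0)=G(0)$ and $k+l\leq n$. Then there is a holomorphic map $H:\C^k\times\C^l\to X$ with $H(\cdot,0)=F$ and $H(0,\cdot)=G$.
\end{lemma}

\begin{proof}
If $X$ fills $(m+1)$-horns, then it fills $m$-horns: given $f:Z_m\to X$, extend $(z,t)\mapsto f(tz)$ from $Z_{m+1}$ to $\C^{m+1}$ and set $t=1$. Now define $H$ on the coordinate subspaces of $\C^{k+l}$ in order of increasing dimension. On those contained in $\C^k\times\{0\}$ or $\{0\}\times\C^l$, use $F$ or $G$. On any other, $H$ has already been defined on the union of its coordinate hyperplanes, and we fill this horn.
\end{proof}

We call $H$ a {\it join} of $F$ and $G$. Joins give the following dichotomy.

\begin{lemma}
\label{dichotomy}
Let $X$ have dimension $n\geq 1$ and fill $n$-horns, and let $C$ be a $\C$-component of $X$. Then either $C$ is locally pluripolar, or $C$ is open and Oka and $X$ is spanned at every point of $C$.
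\end{lemma}

\begin{proof}
For $x\in X$, let $V_x\subset T_xX$ be the span of the velocities $\gamma'(0)$ of the entire curves $\gamma$ with $\gamma(0)=x$. Choose $x_0\in C$ for which $r=\dim V_{x_0}$ is largest. An entire map whose image meets $C$ takes all its values in $C$, so it has rank at most $r$ everywhere. If $r=0$, then $C$ is a point, so assume that $r\geq 1$.

If $n\geq 2$, then for every $y\in C$ there is an entire curve $\gamma_y$ with
$$\gamma_y(0)=x_0,\qquad \gamma_y(1)=y,\qquad \gamma_y'(0)\neq 0.$$
Indeed, if $H$ is a join of two curves $\alpha$ and $\beta$, then $t\mapsto H(1-t,t)$ runs from $\alpha(1)$ to $\beta(1)$. Thus any chain from $x_0$ to $y$ can be shortened to one curve $\gamma$ with $\gamma(0)=x_0$ and $\gamma(1)=y$. If $\gamma'(0)=0$, let $H$ be a join of $\gamma$ and a curve with nonzero velocity at $x_0$, and replace $\gamma$ by $t\mapsto H(t,t(1-t))$.

Suppose that $r=n$. Then every $y\in C$ lies in the image of a nondegenerate entire map. This is clear if $n=1$. If $n\geq 2$, complete $\gamma_y'(0)$ to a basis of $T_{x_0}X$ by velocities of entire curves, and join the $n$ curves one after another. By Lemma \ref{image}, $X$ is spanned at $y$, say by $h_1,\dots,h_n$. For small $t_1,\dots,t_n$, the points $h_n(\cdots h_2(h_1(y,t_1),t_2)\cdots,t_n)$ lie in $C$ and fill a neighbourhood of $y$, so $C$ is open. After shrinking their domains, the maps $h_j$ take values in $C$, so $C$ is Oka by the Criterion.

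Now suppose that $r<n$. Joining $r$ curves, we obtain $F:\C^r\to X$ which is an immersion at $0$ with $F(0)=x_0$. Consider the set of all germs of $r$-dimensional complex submanifolds of $X$, with the sheaf topology. It is Hausdorff by the identity theorem, and its projection to $X$ is a holomorphic immersion. Let $L$ be the connected component containing the germ defined by $F$ at $0$. A Riemannian metric on $X$ pulls back to $L$, so $L$ is second countable. Its image $L'$ in $X$ is therefore a countable union of locally closed submanifolds of dimension $r$.

Let $W$ be a coordinate ball in $X$. Locally pluripolar subsets of $\C^n$ are pluripolar \cite{Josefson}, and so are their countable unions. Hence there is a plurisubharmonic function $u\not\equiv-\infty$ on $W$ with $u=-\infty$ on $L'\cap W$. We claim that $u(y)=-\infty$ for every $y\in C\cap W$.

Let $H:\C^{r+1}\to X$ be a join of $F$ and $\gamma_y$. Its rank is at most $r$ everywhere and equals $r$ at $0$. The set $O$ where the rank is $r$ is the complement of a proper subvariety, so it is connected and dense. By the rank theorem, $H|O$ lifts continuously to the space of germs, and the lifting takes $0$ to the germ defined by $F$. Hence $H(O)\subset L'$. On a small ball around $(0,1)\in\C^r\times\C$, the function $u\circ H$ is plurisubharmonic or identically $-\infty$, and it equals $-\infty$ on a nonempty open set. Thus $u(y)=u(H(0,1))=-\infty$, and $C$ is locally pluripolar.
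\end{proof}

\begin{theorem}
\label{main}
For a complex manifold $X$ of dimension $n\geq 1$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is Oka.
\item[(b)] $X$ is homotopically elliptic.
\item[(c)] $eX$ is fibrant and $\pi_0(eX)$ is at most countable.
\item[(d)] $X$ fills $n$-horns and $\pi_0(eX)$ is at most countable.
\end{enumerate}
For every $n\geq 2$, there is an $n$-dimensional manifold $X$ that is not Oka, although $eX$ is connected and $X$ fills $m$-horns for all $m<n$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) is \cite{Larusson2}, Th.\ 1. Since $X$ has at most countably many connected components, (b) $\Rightarrow$ (c), and (c) $\Rightarrow$ (d) is trivial.

(d) $\Rightarrow$ (a). By Lemma \ref{dichotomy}, $X$ is spanned outside a countable union of locally pluripolar sets. Such a union has Hausdorff dimension at most $2n-2$, so the Criterion applies.

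For the last assertion, take a closed discrete set $D\subset\C^n$ that meets the image of every nondegenerate holomorphic map $\C^n\to\C^n$ (\cite{Rosay-Rudin}, Th.\ 4.5). Then $X=\C^n\setminus D$ is not Oka. Let $q$ be a nonzero polynomial on $\C^m$, $m<n$. A holomorphic map $\{q=0\}\to X$ extends to a holomorphic map $F:\C^m\to\C^n$. For $v\in\C^n$, the extension $F+qv$ avoids $D$ unless $v=(d-F(z))/q(z)$ for some $d\in D$ and some $z$ with $q(z)\neq 0$. As $m<n$, these $v$ form a null set. Taking $q=z_1\cdots z_m$ shows that $X$ fills $m$-horns. Taking $m=1$ and $q=z(z-1)$ shows that $eX$ is connected.
\end{proof}

By (c), the Oka property of $X$ depends only on the abstract simplicial set $eX$. By (d), if any two points of $X$ are joined by a chain of entire curves, then the Oka property is an extension property for the single inclusion $Z_n\hookrightarrow\C^n$. The countability condition cannot be omitted: the affine singular set of the disc is discrete, and hence fibrant.

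\section{Fibrancy is redundant for compact manifolds, but not in general}

\noindent
We now keep the weak equivalence $eX\hookrightarrow sX$ and assume nothing about horns. For compact manifolds, a single homology class is decisive.

\begin{theorem}
\label{compact}
For a compact connected complex manifold $X$ of dimension $n\geq 1$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is Oka.
\item[(b)] The inclusion $eX\hookrightarrow sX$ is a weak equivalence.
\item[(c)] The map $H_{2n}(eX,\mathbb Z)\to H_{2n}(X,\mathbb Z)$ is not zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (c) $\Rightarrow$ (a) remains to be shown. Take a cycle in $eX$, made of finitely many simplices $\sigma_i:A_{2n}\to X$, whose class in $X$ is not zero. Since $H_{2n}(X\setminus\{x\},\mathbb Z)=0$ for every $x\in X$, the compact sets $\sigma_i(T_{2n})$ cover $X$. Those with $\sigma_i$ degenerate are null sets by Sard's theorem. The union of the others is closed and dense, so it is $X$. By Lemma \ref{image} and the Criterion, $X$ is Oka.
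\end{proof}

Our noncompact counterexample is a surface whose entire curves form a comb: they lie in the fibres of a map to $\C$ or in one section of that map. It is the complement of a non-holomorphic graph. Such complements are known to give submersions with Oka fibres that are not Oka maps (\cite{Forstneric-Larusson}, Ex.\ 6.6). Here we must control all entire curves in the total space, and this takes two lemmas.

Call a pair of holomorphic maps $g:\Omega\to\C$ and $h:\Omega\to\PP^1$ on a plane domain {\it admissible} if $h\not\equiv\infty$ and $h(t)\neq\overline{g(t)}$ for all $t\in\Omega$. Then $h-\bar g$ is continuous and zero-free away from the poles of $h$, and winds $-m$ times around a pole of order $m$. So if $\Delta\subset\Omega$ is a closed disc with no pole of $h$ on its boundary, then
\begin{equation}
\label{winding}
\operatorname{wind}_{\partial\Delta}(h-\bar g)=-N(h,\Delta),
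\end{equation}
where $N(h,\Delta)$ counts the poles of $h$ in $\Delta$ with multiplicity.

\begin{lemma}
\label{poles}
Let $(g_j,h_j)$ be admissible pairs on a domain $\Omega$, and let $g_j\to g$ locally uniformly, where $g'$ has no zeros. Suppose that for uncountably many $t\in\Omega$ there is a sequence $t_j\to t$ with $h_j(t_j)=\infty$ for all large $j$. Then there is no point of $\Omega$ at which the sequence $(h_j)$ is bounded.
\end{lemma}

\begin{proof}
We first show that each $b\in\Omega$ has a neighbourhood on which every subsequence of $(h_j)$ has a further subsequence that converges locally uniformly, in the spherical metric, outside a finite set. Let $c=g(b)$. For large $j$, the maps $g_j$ are injective on a fixed neighbourhood of $b$, and their inverses are defined on a fixed disc $|z-c|<2R$. The functions $k_j=h_j\circ g_j^{-1}$ satisfy $k_j(z)\neq\bar z$ there. Set
$$G_j(z)=(z-c)(k_j(z)-\bar c).$$
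Choose $\rho\in(R,2R)$ such that no $k_j$ has a pole on the boundary of $\Delta=\{|z-c|\leq\rho\}$. This excludes only countably many $\rho$. On $\partial\Delta$,
$$G_j(z)-\rho^2=(z-c)(k_j(z)-\bar z),$$
and by (\ref{winding}) this function has winding number $1-N(k_j,\Delta)$. As $G_j$ has at most $N(k_j,\Delta)$ poles in $\Delta$, it takes the value $\rho^2$ at most once in $\Delta$.

Do this for three values of $\rho$. Pass to a subsequence along which, for each of the three, the point where $G_j=\rho^2$ either does not exist or converges. By Montel's theorem, a further subsequence of $(G_j)$ converges locally uniformly on $\{|z-c|<R\}$ outside at most three points. Then $(k_j)$ converges outside these points and $c$. Since $h_j=k_j\circ g_j$ near $b$, our first claim follows.

By a diagonal argument, a subsequence of $(h_j)$ converges locally uniformly on the complement $\Omega'$ of a closed discrete subset of $\Omega$. The limit is a holomorphic map from the connected set $\Omega'$ to $\PP^1$. It takes the value $\infty$ uncountably often, so it is identically $\infty$.

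Suppose that $(h_j(b))$ is bounded for some $b\in\Omega$. Take a closed disc $\Delta\subset\Omega$ centred at $b$ whose boundary lies in $\Omega'$ and contains no pole of any $h_j$. Along our subsequence, $h_j\to\infty$ uniformly on $\partial\Delta$. So for large $j$, the functions $h_j-h_j(b)$ and $h_j-\bar g_j$ have the same winding number on $\partial\Delta$, namely $-N(h_j,\Delta)$. By the argument principle, $h_j-h_j(b)$ has no zero in $\Delta$. But it vanishes at $b$.
\end{proof}

The next lemma, and the descending induction in which it is used, adapt the method by which Rosay and Rudin constructed unavoidable discrete sets (\cite{Rosay-Rudin}, Sec.\ 4). For $k\geq 1$, let $D_k=\{t\in\C:|t|<k/(k+1)\}$.

\begin{lemma}
\label{circles}
For every integer $k\geq 1$, there is a finite subset $E_k$ of the circle $|z|=k$ with the following property. If $(g,h)$ is an admissible pair on $D_{k+1}$ with
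$$|g|\leq k+1,\quad |g(0)|\leq k,\quad |g'(0)|\geq 1,\quad |h(0)|\leq k,$$
and $h=\infty$ on $g^{-1}(E_k)$, then $|g|\leq k$ on $D_k$.
\end{lemma}

\begin{proof}
Otherwise, for every $j\geq 1$, some pair $(g_j,h_j)$ shows that the set $S_j=\{z:z^j=k^j\}$ lacks the property. Then $|g_j|=k$ somewhere in $D_k$. Along a subsequence, $g_j\to g$ locally uniformly on $D_{k+1}$, where $|g'(0)|\geq 1$ and $|g|=k$ somewhere in $\overline D_k$. The domain $\Omega=\{t\in D_{k+1}:g'(t)\neq 0\}$ contains $0$. Since $g$ is open, $\Omega$ contains uncountably many $t$ with $|g(t)|=k$. For such $t$, choose $z_j\in S_j$ with $z_j\to g(t)$. By Hurwitz's theorem, there are $t_j\to t$ with $g_j(t_j)=z_j$, and hence $h_j(t_j)=\infty$, for large $j$. As $|h_j(0)|\leq k$, this contradicts Lemma \ref{poles}.
\end{proof}

\begin{theorem}
\label{comb}
There is an entire function $a$ such that the surface
$$X=\{(z,w)\in\C\times\PP^1:w\neq a(z)\bar z\}$$
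has the following properties.
\begin{enumerate}
\item $X$ is diffeomorphic to $\R^4$.
\item Every entire map to $X$ has rank at most $1$, so $X$ is not Oka.
\item The inclusion $eX\hookrightarrow sX$ is a weak equivalence.
\end{enumerate}
For every nonempty Oka manifold $M$, the product $X\times M$ also satisfies {\rm (3)} and is not Oka.
\end{theorem}

\begin{proof}
Let $a$ be an entire function whose zero set is the closed discrete set $E=\bigcup_k E_k$. The map $(z,w)\mapsto\big(z,1/(w-a(z)\bar z)\big)$ is a diffeomorphism $X\to\C^2$, which proves (1). The fibres $X_z$ of the first projection and the section $\Sigma=\C\times\{\infty\}$ are closed submanifolds of $X$ biholomorphic to $\C$. We claim that every entire map to $X$ takes its values in one of them. This gives (2).

If the claim fails, then restriction to a suitable line gives an entire curve $(g,w)$ in $X$ with $g$ nonconstant and $w\not\equiv\infty$. Let $h$ be the meromorphic function $w/(a\circ g)$. If $g(t)\in E$, then $w(t)\neq 0$, so $h(t)=\infty$. If $g(t)\notin E$, then $h(t)\neq\overline{g(t)}$ by the definition of $X$. Thus $(g,h)$ is admissible and $h=\infty$ on $g^{-1}(E)$.

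After a translation of the variable, $g'(0)\neq 0$ and $h(0)\neq\infty$. Fix an integer $k_0\geq\max\{1,|g(0)|,|h(0)|\}$. For $\lambda\geq 1/|g'(0)|$, consider the admissible pair $g_\lambda(t)=g(\lambda t)$, $h_\lambda(t)=h(\lambda t)$. Since $g_\lambda$ is bounded on the unit disc, $|g_\lambda|\leq k$ on $D_k$ for some $k\geq k_0$. Lemma \ref{circles} lets us lower $k$ one step at a time, until we obtain $|g_\lambda|\leq k_0$ on $D_{k_0}$. Letting $\lambda\to\infty$, we see that $g$ is bounded, contradicting Liouville's theorem. This proves the claim.

By the claim, $eX$ is the union of $e\Sigma$ and the mutually disjoint simplicial sets $eX_z$, $z\in\C$, each of which meets $e\Sigma$ in the single vertex $(z,\infty)$. All of them are isomorphic to $e\C$, whose geometric realisation is contractible by \cite{Larusson2}, Th.\ 1. Deforming each $|eX_z|$ onto that vertex retracts the CW complex $|eX|$ onto $|e\Sigma|$, so $|eX|$ is contractible. So is $X$, and (3) follows.

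Finally, $e$ and $s$ preserve products, and a product of two weak equivalences of simplicial sets is a weak equivalence. By (2), $X\times M$ admits no nondegenerate entire map.
\end{proof}

Taking $M=\C^{n-2}$ gives counterexamples in all dimensions $n\geq 2$. There are none in dimension $1$, by Theorem \ref{main}(d). We have not been able to decide whether a counterexample can be Stein.

\section{Generalisation to maps}

\noindent
A holomorphic map $f:X\to Y$ is an {\it Oka map} if it is a Serre fibration and has the parametric Oka property (\cite{Forstneric-Larusson}, Def.\ 6.3). Say that $f$ {\it lifts} an inclusion $T\hookrightarrow S$ if, for all holomorphic maps $\Phi:T\to X$ and $\Psi:S\to Y$ with $\Psi|T=f\circ\Phi$, there is a holomorphic extension $\tilde\Psi:S\to X$ of $\Phi$ with $f\circ\tilde\Psi=\Psi$.

We need two facts about Oka maps. First, an Oka map lifts the inclusion of every contractible closed subvariety into $\C^m$: a continuous lifting exists because the map is a Serre fibration, and the Oka property deforms it to a holomorphic one. Second, by a theorem of Kusakabe (\cite{Kusakabe3}, Th.\ 1.3), a holomorphic submersion $f$ has the parametric Oka property if every holomorphic map $\varphi:\Omega\to X$ from a convex domain has a {\it fibre-dominating spray}. This is a holomorphic map $\sigma:\Omega\times\C^d\to X$ such that $\sigma(z,0)=\varphi(z)$, $f(\sigma(z,s))=f(\varphi(z))$, and $\partial_s\sigma(z,0)$ maps $\C^d$ onto $\ker df_{\varphi(z)}$ for all $z$ and $s$.

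\begin{theorem}
\label{maps}
Let $f:X\to Y$ be a holomorphic map from a complex manifold to an Oka manifold. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $f$ is an Oka map.
\item[(b)] $ef:eX\to eY$ is a Kan fibration and $\pi_0(eX)$ is at most countable.
\item[(c)] $X$ is Oka and $f$ lifts $\C^m\times\{0\}\hookrightarrow\C^{m+1}$ for all $m\geq 0$.
\end{enumerate}
In particular, a holomorphic map $f$ between Oka manifolds is an Oka map if and only if $ef$ is a Kan fibration.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Since $Z_m$ is contractible, $f$ lifts $Z_m\hookrightarrow\C^m$, so $ef$ is a Kan fibration. A holomorphic map to $X$ from a contractible closed subvariety of $\C^m$ extends to $\C^m$: extend its composition with $f$ and then lift. Hence $X$ is Oka, and $\pi_0(eX)$ is at most countable.

(b) $\Rightarrow$ (c). As $eY$ is fibrant, so is $eX$, and $X$ is Oka by Theorem \ref{main}. A face inclusion $\Delta^m\hookrightarrow\Delta^{m+1}$ of simplicial sets is an acyclic cofibration, so $f$ lifts the face inclusion $A_m\hookrightarrow A_{m+1}$.

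(c) $\Rightarrow$ (a). We first show that
\begin{equation}
\label{lifting}
f\text{ lifts }\Omega\times\{0\}\hookrightarrow\Omega\times\Omega'\text{ for all convex domains }\Omega\text{ and }\Omega'\ni 0.
\end{equation}
Let $\Phi:\Omega\to X$ and $\Psi:\Omega\times\Omega'\to Y$ be holomorphic with $\Psi(\cdot,0)=f\circ\Phi$. Embed $\Omega$ and $\Omega'$ as closed submanifolds of $\C^N$ and $\C^M$, with $0\in\Omega'$ going to the origin. Since $X$ is Oka, $\Phi$ extends to $\C^N$. The subvariety $(\C^N\times\{0\})\cup(\Omega\times\Omega')$ of $\C^{N+M}$ is contractible, and locally it is a union of at most two coordinate subspaces. So $f\circ\Phi$ and $\Psi$ define a holomorphic map on it, which extends to $\C^{N+M}$ since $Y$ is Oka. Lift this extension, adding one coordinate at a time, and restrict to $\Omega\times\Omega'$. This proves (\ref{lifting}).

Taking $\Omega$ to be a point and $\Psi$ to parametrise a coordinate ball, we see that $f$ has a local holomorphic section through every point of $X$. Thus $f$ is a submersion.

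Next we show that $f$ is a Serre fibration. This is local in $Y$, so we work over a coordinate ball $W$, which we identify real-analytically with a real vector space. Let $I=[0,1]$, and let $\alpha:I^k\to X$ and $\beta:I^k\times I\to W$ be continuous with $\beta(\cdot,0)=f\circ\alpha$. By \cite{Grauert}, $f^{-1}(W)$ embeds as a closed real-analytic submanifold of some $\R^l$. Let $\rho$ be a real-analytic retraction of a neighbourhood onto it. For small $\epsilon>0$, choose a polynomial map $\alpha_1$ within $\epsilon$ of $\alpha$ on $I^k$. On the compact convex set $Q=I^k\times\{v\in\R^l:|v|\leq\epsilon\}$, put $\Phi(p,v)=\rho(\alpha_1(p)+v)$. Then $\alpha=\Phi\circ b$, where $b(p)=(p,\alpha(p)-\alpha_1(p))$.

Let $Q'$ be a closed ball in the vector space $W$, centred at $0$ and containing all the differences $\beta(p,t)-\beta(p,0)$. Put $\Psi(x,y)=f(\Phi(x))+y$. The maps $\Phi$ and $\Psi$ are real-analytic near $Q$ and $Q\times Q'$. They therefore extend to holomorphic maps $\Omega\to X$ and $\Omega\times\Omega'\to Y$, where $\Omega$ and $\Omega'$ are convex complex neighbourhoods of $Q$ and $Q'$. By the identity theorem, $\Psi(\cdot,0)=f\circ\Phi$. If $\tilde\Psi$ is the lifting given by (\ref{lifting}), then
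$$(p,t)\mapsto\tilde\Psi\big(b(p),\beta(p,t)-\beta(p,0)\big)$$
is a lifting of $\beta$ that starts at $\alpha$.

It remains to find a fibre-dominating spray over a holomorphic map $\varphi:\Omega\to X$ from a convex domain. Take a dominating spray over $\varphi$. The vectors that its derivative at the zero section sends into $\ker df$ form a holomorphic subbundle of $\Omega\times\C^N$, which is trivial since $\Omega$ is Stein and contractible. Restricting to it, we obtain $\Phi:\Omega\times\C^d\to X$ such that $\Phi(\cdot,0)=\varphi$ and $\partial_s\Phi(z,0)$ has image $\ker df_{\varphi(z)}$. Let $q(s)=(s_is_j)_{i,j}\in\C^{d^2}$, and consider the contractible subvariety
$$T=\{u=0\}\cup\{u=q(s)\}$$
of $\Omega\times\C^d\times\C^{d^2}$, with coordinates $(z,s,u)$. Define $\Psi:T\to Y$ to be $f(\Phi(z,s))$ on the first piece and $f(\varphi(z))$ on the second. The pieces meet where $s=0$ and $u=0$. Near such a point, in local coordinates on $Y$, we can write
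$$f(\Phi(z,s))=f(\varphi(z))+\sum_{i,j}s_is_j\,c_{ij}(z,s)$$
with $c_{ij}$ holomorphic, because $\partial_s(f\circ\Phi)(z,0)=0$. There $\Psi$ is the restriction of $f\circ\Phi-\sum u_{ij}c_{ij}$. Hence $\Psi$ is holomorphic on $T$. It extends to $\Omega\times\C^d\times\C^{d^2}$ continuously since $T$ is contractible, and then holomorphically since $Y$ is Oka.

By (\ref{lifting}), the extension has a lifting $\tilde\Psi$ with $\tilde\Psi(z,s,0)=\Phi(z,s)$. Set
$$\sigma(z,s)=\tilde\Psi(z,s,q(s)).$$
Then $\sigma(z,0)=\varphi(z)$ and $f(\sigma(z,s))=f(\varphi(z))$. Since $q$ vanishes to second order at $0$, we have $\partial_s\sigma(z,0)=\partial_s\Phi(z,0)$. Thus $\sigma$ is a fibre-dominating spray, and $f$ is an Oka map.
\end{proof}

When $Y$ is a point, the equivalence of (a) and (b) reduces to that of (a) and (c) in Theorem \ref{main}. The hypothesis on $Y$ cannot be omitted: the inclusion of a point into the disc satisfies (b) and (c), but is not a Serre fibration.

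\end{document}
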